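\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{Strictly convex reduced bodies have constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every strictly convex reduced body in $\R^n$ is shown to have constant width, which answers a question of Heil in all dimensions. It is enough to assume that almost every boundary point is extreme. The same study of antipodal normals gives two counterexamples in normed spaces of every dimension $n\geq 3$: a strictly convex reduced body, and a complete and reduced polytope, neither of which has constant width.
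\end{abstract}

\section{Introduction}

The thickness of a convex body is the smallest distance between two parallel planes enclosing it. Parts of a body can often be cut away without changing its thickness. When nothing more can be removed, the body is called \textbf{reduced}. This notion is due to Heil \cite{Heil} and comes from the problem of minimizing the volume at given thickness, solved in the plane by P\'al \cite{Pal}. Every body of constant width is reduced. Other examples are the regular polygons with an odd number of sides, the quarter of a disk and certain polytopes in $\R^3$ \cite{GJPW}. See \cite{LM11} for a survey.

All these other examples have both corners and boundary segments. Several results suggest that this cannot be avoided. A reduced body has constant width in each of the following cases:
\begin{itemize}[noitemsep,topsep=0pt]
\item it is smooth (Groemer \cite{Groemer});
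\item it is planar and strictly convex (Dekster \cite{Dekster1});
\item it has a supporting sphere at almost every boundary point, the radius being allowed to depend on the point (Dekster \cite{Dekster2}).
\end{itemize}
The natural statement missing from this list goes back to Heil, see \cite{LM11}.

\begin{problem}\label{pb:heil}
Does every strictly convex reduced body in $\R^n$, $n\geq 3$, have constant width?
\end{problem}

The closest earlier result is the one in \cite{Dekster2}. It leaves Problem \ref{pb:heil} open because strict convexity gives no lower bound on the curvature. In fact, a typical convex body is strictly convex and its curvature vanishes almost everywhere \cite{Zamfirescu}.

Reduced bodies are also studied in normed spaces \cite{LM14}, together with \textbf{complete} bodies, to which no point can be added without increasing the diameter. Bodies of constant width have both properties. Brandenberg, Gonz\'alez Merino, Jahn and Martini \cite{BGJM} asked about the converse, and proved it for simplices and for bodies having a smooth extreme point, among other cases.

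\begin{problem}\label{pb:complete}
In a finite dimensional normed space, does every complete and reduced body have constant width?
\end{problem}

To our knowledge both problems have remained open. Our starting point is an idea used by Bogosel \cite[Section 3.1]{Bogosel} to compute the area of Meissner and Reuleaux polyhedra. He works on the sphere of normals and considers each direction together with its antipode. The sphere then splits into polygons, where a face is opposite to a vertex at distance one, and rectangles, which belong to pairs of dual edges. The width of a Reuleaux polyhedron can exceed one only inside the rectangles. A strictly convex reduced body induces a partition of the same kind, and Problem \ref{pb:heil} asks whether the analogue of the rectangles is empty.

We prove that the answer to Problem \ref{pb:heil} is positive and the answer to Problem \ref{pb:complete} is negative, for every $n\geq 3$. Section \ref{sec:reduced} describes the partition and an inequality between antipodal normals. Section \ref{sec:curvature} shows that this inequality excludes vanishing curvature at almost every extreme point. This is the main new step, and it leads to the solution of Problem \ref{pb:heil} in Theorem \ref{thm:main}. In Section \ref{sec:norms} the norm is modified in directions belonging to pairs of dual edges. This shows that Theorem \ref{thm:main} fails for some smooth norms arbitrarily close to the Euclidean one, and it solves Problem \ref{pb:complete}. A version of Blaschke's rolling theorem is proved in Appendix \ref{app}.

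\section{Reduced bodies}
\label{sec:reduced}

Throughout the paper $n\geq 2$, and a convex body is a compact convex subset of $\R^n$ with non-empty interior. The closed Euclidean ball with center $x$ and radius $r$ is $B(x,r)$. The support function of $K$ is denoted by $h_K$. The width $w_K(u)=h_K(u)+h_K(-u)$ is the support function of $K-K$, and the thickness is $\Delta(K)=\min_{\Sph}w_K$.

A unit vector $u$ is a \emph{normal} at $x\in\partial K$ if $\ip{x}{u}=h_K(u)$. A boundary point with more than one normal is \emph{singular}. A point of $K$ is \emph{extreme} if it is not interior to a segment contained in $K$, and $K$ is \emph{strictly convex} if all its boundary points are extreme. In that case each $u\in\Sph$ is a normal at a single point $x(u)=\nabla h_K(u)$.

\begin{deff}\textbf{(Reduced bodies)}
A convex body $K$ is reduced if $\Delta(L)<\Delta(K)$ for every convex body $L\subsetneq K$.
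\end{deff}

By scaling, we only consider reduced bodies of thickness one.

\begin{deff}\textbf{(Linked pairs)}
A pair $(x,u)\in\partial K\times\Sph$ is linked if $u$ is a normal at $x$, the point $x-u$ belongs to $\partial K$, and $-u$ is a normal at $x-u$.
\end{deff}

In a Meissner polyhedron, a point of a spherical face is linked in this way to the opposite vertex. The next property is well known, see \cite{LM11}. We include a proof since it is the only place in Sections \ref{sec:reduced} and \ref{sec:curvature} where reducedness is used.

\begin{prop}\label{prop:linked}
Let $K$ be reduced, with $\Delta(K)=1$. For every extreme point $x$ of $K$ there exists $u$ such that $(x,u)$ is linked.
\end{prop}

\emph{Proof:} Let $K_j=\conv\{y\in K: |y-x|\geq 1/j\}$. For large $j$ this is a convex body, and $K_j\to K$ in the Hausdorff metric. Since $x$ is extreme, $x\notin K_j$. Thus $\Delta_j=\Delta(K_j)<1$ and $\Delta_j\to1$.

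Choose $u_j\in\Sph$ with $w_{K_j}(u_j)=\Delta_j$. The body $K_j-K_j$ contains $B(0,\Delta_j)$, so $\Delta_ju_j=a_j-b_j$ for some $a_j,b_j\in K_j$. Necessarily $u_j$ and $-u_j$ are normals of $K_j$ at $a_j$ and $b_j$. We have $w_K(u_j)>\Delta_j$. Changing the sign of $u_j$ and exchanging $a_j,b_j$ if needed, we may suppose that some $y\in K$ satisfies $\ip{y}{u_j}>h_{K_j}(u_j)$. The segment $(a_j,y]$ lies in $K\setminus K_j\subset B(x,1/j)$, hence $a_j\to x$. Along a subsequence $u_j\to u$ and $b_j\to x-u$. Passing to the limit in the supporting planes shows that $(x,u)$ is linked. \hfill$\square$

\medskip
This gives the counterpart of the partition in \cite{Bogosel}.

\begin{prop}\label{prop:partition}
Let $K$ be strictly convex and reduced, with $\Delta(K)=1$. Then $\Sph$ is the disjoint union of two sets, both symmetric about the origin:

(A) The closed set $Z=\{w_K=1\}$. For $u\in Z$ we have $x(u)-x(-u)=u$, and every boundary point of $K$ has a normal in $Z$.

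(B) The open set $U=\{w_K>1\}$. For $u\in U$ both $x(u)$ and $x(-u)$ are singular.
\end{prop}

\emph{Proof:} If $u\in Z$, then $u\in K-K$ and $\ip{u}{u}=w_K(u)$, so $u=x(u)-x(-u)$. Every boundary point is extreme, hence belongs to a linked pair, and the normal in a linked pair lies in $Z$. If $u\in U$, each of the points $x(\pm u)$ therefore has a normal in $U$ and another one in $Z$. \hfill$\square$

\medskip
The set $Z$ plays the role of the antipodal polygons and $U$ that of the rectangles. The information available on $Z$ comes from using convexity at both ends of a chord.

\begin{lemma}\label{lem:chords}
If $(x,u)$ and $(y,v)$ are linked, then
\begin{equation}\label{eq:chords}
0\leq\ip{x-y}{u}\leq\tfrac12|u-v|^2 .
\end{equation}
In particular $\ip{x-y}{u-v}\leq|u-v|^2$.
\end{lemma}

\emph{Proof:} The first inequality holds because $u$ is a normal at $x$. Since $-u$ is a normal at $x-u$ and $y-v\in K$, we have $\ip{y-v}{u}\geq\ip{x-u}{u}$. This reads $\ip{x-y}{u}\leq1-\ip{u}{v}=\frac12|u-v|^2$. Exchanging the two pairs and adding gives the last claim. \hfill$\square$

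\section{Curvature of reduced bodies}
\label{sec:curvature}

\subsection{Linked pairs in a chart}

Let $N=n-1$. A \emph{chart} of $K$ is a convex Lipschitz function $f$ on an open ball $\Omega\subset\R^N$ such that, in suitable orthonormal coordinates, $X(y)=(y,f(y))$ parametrizes an open part of the lower boundary of $K$. If $x\in\partial K$ and $z$ is interior to $K$, there is a chart around $x$ whose last axis has direction $z-x$. The map $X$ is bi-Lipschitz, so null sets in $\Omega$ correspond to sets of zero surface area.

At a point $y$ where $f$ is differentiable we write
\[
p(y)=\nabla f(y),\qquad u(y)=\frac{(p(y),-1)}{\sqrt{1+|p(y)|^2}},\qquad D(z,y)=f(z)-f(y)-\ip{p(y)}{z-y}\geq0 .
\]
The vector $u(y)$ is the only normal at $X(y)$, and $p$ is continuous on its domain.

We use Alexandrov's theorem in the following form \cite[Theorems 13.2 and 13.51]{RW}. For almost every $y$, the function $f$ is differentiable at $y$ and there is a symmetric matrix $H(y)\geq0$ such that, as $z\to y$,
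\begin{equation}\label{eq:alex}
\begin{aligned}
q&=p(y)+H(y)(z-y)+o(|z-y|)\quad\text{uniformly for }q\in\partial f(z),\\
D(z,y)&=\tfrac12\ip{H(y)(z-y)}{z-y}+o(|z-y|^2).
\end{aligned}
\end{equation}
We then say that $f$ is \emph{twice differentiable} at $y$. The matrix $H$ depends measurably on $y$. At such a point the differentials of $u$ and $X$ are related by $du=W\circ dX$, where $W$ is the self-adjoint map of the tangent plane given by
\begin{equation}\label{eq:W}
\ip{W\,dX(\xi)}{dX(\xi)}=\frac{\ip{H\xi}{\xi}}{\sqrt{1+|p|^2}},\qquad dX(\xi)=(\xi,\ip{p}{\xi}).
\end{equation}
The eigenvalues of $W$ are the \emph{principal curvatures}.

\begin{lemma}\label{lem:chart}
Let $f$ be a chart of a reduced body $K$ with $\Delta(K)=1$. Let $E$ be the set of points $y$ where $f$ is twice differentiable and $X(y)$ is extreme. Then $E$ is measurable and there is $C>0$ such that
\begin{equation}\label{eq:PL}
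D(z,y)\leq C\,|p(z)-p(y)|^2\qquad\text{for all }y,z\in E .
\end{equation}
Moreover, at almost every $y\in E$ each principal curvature is either zero or at least one.
\end{lemma}

\emph{Proof:} The extreme points form a $G_\delta$ set, so $E$ is measurable. By Proposition \ref{prop:linked}, the pair $(X(y),u(y))$ is linked for every $y\in E$. Observe that
\[
D(z,y)=\sqrt{1+|p(y)|^2}\,\ip{X(y)-X(z)}{u(y)},\qquad |u(z)-u(y)|\leq|p(z)-p(y)| .
\]
Since $p$ is bounded, \eqref{eq:PL} follows from \eqref{eq:chords}.

Let $y\in E$ be a density point of $E$ and let $\xi\in\R^N$. There are $t_j\downarrow0$ and $z_j\in E$ with $z_j=y+t_j\xi+o(t_j)$. Apply the last inequality of Lemma \ref{lem:chords} to the pairs at $z_j$ and $y$, and divide by $t_j^2$. In the limit, $\ip{\eta}{W\eta}\leq|W\eta|^2$ for $\eta=dX(\xi)$, which is an arbitrary tangent vector. Every eigenvalue $k\geq0$ of $W$ thus satisfies $k\leq k^2$. \hfill$\square$

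\begin{rem}
Both alternatives occur for general linked pairs. Every boundary point of the unit cube belongs to a linked pair, yet the curvature vanishes almost everywhere. Extremality must therefore be used a second time.
\end{rem}

\subsection{Excluding flat directions}

The next result concerns convex functions only. Its proof selects a level set on which the gradient is constant in the curved directions. On this set we subtract two Taylor remainders, a familiar device from Whitney's extension theory.

\begin{prop}\label{prop:flat}
Let $f$ be convex on an open ball $\Omega\subset\R^N$ and let $E\subset\Omega$ be a measurable set of points where $f$ is twice differentiable. Suppose that \eqref{eq:PL} holds, and that no point of $E$ is interior to a segment on which $f$ is affine. Then $H(y)$ is positive definite for almost every $y\in E$.
\end{prop}

\emph{Proof:} Suppose that $H$ is singular on a subset of $E$ of positive measure. A symmetric matrix of rank $r$ has an invertible principal submatrix of size $r$. Hence there are a set of indices $I\subsetneq\{1,\dots,N\}$, possibly empty, and a compact set $E_1\subset E$ of positive measure, such that on $E_1$ the matrix $H$ has rank $|I|$ and its block $H_{II}$ is invertible. Let $J$ be the complement of $I$ and $m=|J|\geq1$. We write $y_I,y_J$ for the corresponding groups of coordinates.

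\smallskip
\textbf{Step 1: a large level set of $p_I$.} Consider the continuous map $\Phi(y)=(p_I(y),y_J)$ on $E_1$. For $y\in E_1$ the linear map $\xi\mapsto((H(y)\xi)_I,\xi_J)$ is invertible. By \eqref{eq:alex}, $E_1$ is therefore the union over $k\geq1$ of the compact sets
\[
\{y\in E_1:\ |z-y|\leq k\,|\Phi(z)-\Phi(y)|\ \text{ for all }z\in E_1\text{ with }|z-y|<1/k\}.
\]
One of them has positive measure. Intersecting it with a suitable small ball, we find a compact set $G\subset E_1$ of positive measure such that
\begin{equation}\label{eq:colip}
|z-y|\leq k\,|\Phi(z)-\Phi(y)|\qquad\text{for all }y,z\in G .
\end{equation}
The compact set $\Phi(G)$ has positive measure, because a Lipschitz map sends it onto $G$. By Fubini's theorem there exists $a\in\R^I$ such that the set
\[
\Gamma=\{y\in G:\ p_I(y)=a\}
\]
has a projection $T=\{y_J:y\in\Gamma\}\subset\R^m$ of positive $m$-dimensional measure.

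Choose $y^0\in\Gamma$ such that $y^0_J$ is a density point of $T$. For $\rho>0$ let
\[
\Gamma_\rho=\{y\in\Gamma:|y_J-y^0_J|\leq\rho\},\qquad M(\rho)=\max_{y\in\Gamma_\rho}|p(y)-p(y^0)|,
\]
and let $T_\rho$ be the projection of $\Gamma_\rho$ on $\R^m$. There is $c>0$ such that
\begin{equation}\label{eq:density}
|T_\rho|\geq c\rho^m\qquad\text{for all small }\rho .
\end{equation}

\textbf{Step 2: $M(\rho)=o(\rho)$.} Put $H_0=H(y^0)$. For $y\in\Gamma_\rho$, the vector $\xi=y-y^0$ satisfies $|\xi|\leq k\rho$ by \eqref{eq:colip}. Hence $p(y)-p(y^0)=H_0\xi+o(\rho)$, uniformly on $\Gamma_\rho$. The $I$-components of the left side vanish, so $(H_0\xi)_I=o(\rho)$. The rows of $H_0$ indexed by $I$ are independent and their number equals the rank, so they span all the rows. It follows that $H_0\xi=o(\rho)$, which proves the claim.

\smallskip
\textbf{Step 3: $M(\rho)=0$ for small $\rho$.} Suppose that $M=M(\rho)>0$. Choose $y^1\in\Gamma_\rho$ such that $q=p(y^1)-p(y^0)$ has length $M$. Since $q_I=0$, we have $|q_J|=M$. By the definition of $D$,
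\[
D(z,y^0)-D(z,y^1)=\ip{q_J}{z_J}+\gamma,
\]
where $\gamma$ does not depend on $z$. For $z\in\Gamma_\rho$, inequality \eqref{eq:PL} gives
\[
0\leq D(z,y^0)\leq CM^2,\qquad 0\leq D(z,y^1)\leq4CM^2 .
\]
The values of $\ip{q_J}{\cdot}$ on $T_\rho$ thus lie in an interval of length $5CM^2$. In other words, $T_\rho$ lies in a slab of width $5CM$, and $|T_\rho|\leq5CM(2\rho)^{m-1}$. By Step 2, this is incompatible with \eqref{eq:density} once $\rho$ is small enough.

\smallskip
\textbf{Step 4: conclusion.} Fix a small $\rho$ with $M(\rho)=0$. By \eqref{eq:PL}, the set $\Gamma_\rho$ is contained in the convex set $F=\{z\in\Omega:D(z,y^0)=0\}$, on which $f$ is affine. The second line of \eqref{eq:alex} shows that $F\subset y^0+\ker H_0$, so $\dim F\leq m$. By hypothesis, no point of $\Gamma_\rho$ is interior to a segment in $F$. Hence either $F$ is a point or $\Gamma_\rho$ lies in the relative boundary of $F$. In both cases $\Gamma_\rho$ has zero $m$-dimensional Hausdorff measure, and so does its projection $T_\rho$. This contradicts \eqref{eq:density}. \hfill$\square$

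\subsection{Reduced bodies of constant width}

The two previous results combine into a curvature bound valid for all reduced bodies.

\begin{thm}\label{thm:curvature}
Let $K\subset\R^n$ be reduced, with $\Delta(K)=1$. At almost every extreme point of $K$, with respect to surface area, all principal curvatures are at least one.
\end{thm}

\emph{Proof:} In any chart, the set $E$ of Lemma \ref{lem:chart} satisfies the hypotheses of Proposition \ref{prop:flat}. By \eqref{eq:W}, the principal curvatures are positive almost everywhere on $E$. By Lemma \ref{lem:chart} they are at least one. Finitely many charts cover $\partial K$. \hfill$\square$

\medskip
We can now solve Problem \ref{pb:heil}.

\begin{thm}\label{thm:main}
For a reduced body $K\subset\R^n$, $n\geq2$, the following are equivalent:

(a) $K$ has constant width;

(b) $K$ is strictly convex;

(c) almost every boundary point of $K$, with respect to surface area, is extreme.
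\end{thm}

\emph{Proof:} If (a) holds then $K-K$ is a ball, so $\partial K$ contains no segment. Clearly (b) implies (c).

Assume (c) and $\Delta(K)=1$. By Theorem \ref{thm:curvature}, in every chart the principal curvatures are at least one almost everywhere. Lemma \ref{lem:rolling} in the Appendix then gives
\begin{equation}\label{eq:rolling}
K\subset B(y-v,1)\qquad\text{whenever $v$ is a normal at }y\in\partial K .
\end{equation}
Let $x$ be an extreme point and let $(x,u)$ be linked. Applying \eqref{eq:rolling} at the other end of the chord, with $y=x-u$ and $v=-u$, we obtain $K\subset B(x,1)$. Since $K$ is the convex hull of its extreme points, its diameter is at most one. Therefore $1\leq w_K\leq1$ on $\Sph$. \hfill$\square$

\begin{cor}
If a reduced body does not have constant width, the union of the segments contained in its boundary has positive surface area.
\end{cor}

\begin{rem}
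A boundary point admitting a supporting sphere is extreme. Thus the implication from (c) to (a) contains both theorems of Dekster \cite{Dekster1,Dekster2}. At a twice differentiable point, a supporting sphere also rules out zero curvature directly. Proposition \ref{prop:flat} is what makes that assumption unnecessary.
\end{rem}

\section{Dual edges and other norms}
\label{sec:norms}

Let $B=-B$ be a convex body, regarded as the unit ball of a norm. The thickness and the diameter of $K$ in this norm are
\[
\Delta_B(K)=\min_{\Sph}\frac{w_K}{h_B},\qquad \diam_B(K)=\max_{\Sph}\frac{w_K}{h_B}.
\]
In particular, $\Delta_B(K)\geq1$ if and only if $B\subset K-K$. The body $K$ has constant width if $\Delta_B(K)=\diam_B(K)$. It is reduced if $\Delta_B(L)<\Delta_B(K)$ for all convex bodies $L\subsetneq K$, and complete if $\diam_B(L)>\diam_B(K)$ for all convex bodies $L\supsetneq K$.

Both constructions below start from $K-K$, the unit ball for which $K$ has constant width one. It is then altered, using directions in which an edge of $K$ is opposite to another edge.

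\subsection{Strictly convex bodies}

The set $U$ of Proposition \ref{prop:partition} is empty in Euclidean space, but it need not be empty for other norms.

\begin{thm}\label{thm:norm}
Let $n\geq3$ and $\varepsilon>0$. There is a norm on $\R^n$ whose unit ball $B$ has a $C^\infty$ boundary of positive curvature and satisfies $|h_B-1|<\varepsilon$ on $\Sph$, and in which some strictly convex reduced body does not have constant width.
\end{thm}

\emph{Proof:} Functions on $\Sph$ are extended to be positively homogeneous of degree one, except for the cutoff $\chi$ below, which has degree zero. For such a smooth function $g$, let $Q_g(u)$ be the restriction of its Hessian to $u^\perp$. If $Q_g\geq0$ everywhere and $g>0$, then $g$ is the support function of a strictly convex body. If moreover $Q_g>0$ everywhere, the boundary is $C^\infty$ with positive curvature \cite[Section 2.5]{Schneider}.

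Let $\theta\in[0,\pi]$ be the angle between $u$ and $e_n$. Denote by $C_\alpha$ the union of the two closed caps of radius $\alpha$ around $\pm e_n$, and fix a small $\alpha>0$. Choose a smooth function $r$ with $r(\pi-\theta)=r(\theta)$, such that $r=0$ on $[0,\alpha]$, $0<r\leq\frac12$ on $(\alpha,2\alpha)$ and $r=\frac12$ on $[2\alpha,\pi/2]$. Set
\[
g_0=s(\theta)\sin\theta+z(\theta)\cos\theta,\qquad s(\theta)=\int_0^\theta r(t)\cos t\,dt,\qquad z(\theta)=\int_\theta^{\pi/2}r(t)\sin t\,dt .
\]
On $C_\alpha$ we have $g_0=z(0)|u_n|$. Outside $C_\alpha$ the eigenvalues of $Q_{g_0}$ are $r(\theta)$ and $s(\theta)/\sin\theta$, which are positive. Thus $g_0$ is smooth and even, and $|g_0-\frac12|\leq2\alpha$ on $\Sph$.

We now replace the two vertices of this body by a pair of dual edges. Let
\[
g_1(u)=\frac{u_1^2}{u_n}\quad\text{for }u_n>0,\qquad g_1(u)=\frac{u_2^2+\dots+u_{n-1}^2}{|u_n|}\quad\text{for }u_n<0 .
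\]
This function is convex on each open half-space. Take a smooth even cutoff $\chi$, equal to one on $C_{2\alpha}$ and to zero outside $C_{3\alpha}$, and put $h=g_0+\delta\chi g_1$. On $C_{2\alpha}$ we have $Q_h\geq0$. On the rest of the sphere $Q_{g_0}$ is uniformly positive, so $Q_h>0$ there for small $\delta>0$. Hence $h=h_K$ for a strictly convex body $K$. Its width is
\[
w_K=2g_0+\delta\chi\,\frac{u_1^2+\dots+u_{n-1}^2}{|u_n|}.
\]
The Hessian of the last fraction is positive definite on $u^\perp$, so $Q_{w_K}>0$ on the whole sphere.

On the upper cap of $C_\alpha$, the contact point $\nabla h(u)$ depends only on $u_1/u_n$. It does not change when $u_2/u_n$ varies, and this is where $n\geq3$ is used. On the lower cap it does not change when $u_1/u_n$ varies, the other ratios being fixed. Consequently, every boundary point with a normal in $C_\alpha$ also has a normal in $\partial C_\alpha$.

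Let $\psi\geq0$ be smooth, even, not identically zero and supported in $C_{\alpha/2}$. For small $\tau>0$ the function $h_B=w_K-\tau\psi$ is the support function of a symmetric body $B$ with $C^\infty$ boundary of positive curvature. Choosing $\alpha$, $\delta$ and $\tau$ small, in this order, gives $|h_B-1|<\varepsilon$.

Clearly $\Delta_B(K)=1<\diam_B(K)$. If $L\subsetneq K$ is a convex body, it misses some $x\in\partial K$. This point has a normal $u$ with $\psi(u)=0$. By strict convexity $h_L(u)<h_K(u)$, so $w_L(u)<w_K(u)=h_B(u)$. Thus $K$ is reduced. \hfill$\square$

\subsection{Complete and reduced polytopes}

For a polytope, completeness can be tested on the facet normals, and reducedness on one chord for each vertex. If the two tests involve different directions, the norm can be adapted to each of them separately.

\begin{lemma}\label{lem:criterion}
Let $K$ be an $n$-dimensional polytope and $0<t<1$. Suppose that for every vertex $x$ there is a point $q_x\in\partial(K-K)$ such that:

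(i) if $q_x=y-z$ with $y,z\in K$, then $x\in\{y,z\}$;

(ii) $|\ip{q_x}{u}|\leq t\,w_K(u)$ for every facet normal $u$ of $K$.

\noindent Let $B$ be the convex hull of $t(K-K)$ and of all the points $\pm q_x$. Then $K$ is complete and reduced for $B$, with $\Delta_B(K)=1$ and $\diam_B(K)=1/t$.
\end{lemma}

\emph{Proof:} We have $t(K-K)\subset B\subset K-K$, and $B$ meets $\partial(K-K)$. Hence $\Delta_B(K)=1$. By (ii), $h_B(u)=t\,w_K(u)$ for every facet normal $u$, so $\diam_B(K)=1/t$.

A convex body $L\supsetneq K$ has $w_L(u)>w_K(u)$ for some facet normal $u$. Therefore $\diam_B(L)>1/t$. A convex body $L\subsetneq K$ misses some vertex $x$. By (i), $q_x\notin L-L$, so $B\not\subset L-L$ and $\Delta_B(L)<1$. \hfill$\square$

\medskip
To find such points, consider the partition of the sphere obtained by superposing the normal cones of $K$ and their antipodes. Its corners are the facet normals, their antipodes, and the crossings that correspond to pairs of opposite edges. For each vertex we need a piece of the partition, inside its normal cone, all of whose corners are crossings. A twisted triangular prism has such pieces.

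\begin{thm}\label{thm:complete}
For every $n\geq3$ there is a norm on $\R^n$ and a polytope which is complete and reduced, with thickness $1$ and diameter $16/15$. In particular, the answer to Problem \ref{pb:complete} is negative.
\end{thm}

\emph{Proof:} Let $P\subset\R^3$ be the convex hull of the points
\[
\begin{array}{llll}
a_1=(5,1,-1),&a_2=(-1,5,1),&a_3=(1,-1,5),&c_+=(2,2,2),\\
b_1=(-5,1,-1),&b_2=(-1,-5,1),&b_3=(1,-1,-5),&c_-=(-2,-2,-2).
\end{array}
\]
It is invariant under the group $\mathcal G$ of order six generated by $(x,y,z)\mapsto(z,x,y)$ and $(x,y,z)\mapsto(-x,-z,-y)$. The orbits of the eight points are $\{a_i,b_i\}_{i=1}^3$ and $\{c_\pm\}$. We need the following scalar products:
\[
\begin{array}{l|rrrrrrrr}
 &a_1&a_2&a_3&b_1&b_2&b_3&c_+&c_-\\ \hline
\nu_1=(-7,3,8)&-40&30&30&30&0&-50&8&-8\\
\nu_2=(5,6,3)&28&28&14&-22&-32&-16&28&-28\\
\xi=(9,4,-11)&60&0&-50&-30&-40&60&4&-4\\
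\zeta=(1,1,1)&5&5&5&-5&-5&-5&6&-6
\end{array}
\]
The last two rows show that all eight points are vertices. The first two show that $\nu_1$ and $\nu_2$ are outer normal vectors of facets. Their orbits give $12$ facets, the largest number possible with $8$ vertices, so there are no others. Up to sign, the facet normals are thus the coordinate permutations of $\nu_1$ and $\nu_2$, with widths $80$ and $60$ respectively. All facets have positive support values, so the origin is interior to $P$.

We apply Lemma \ref{lem:criterion} with $t=15/16$. For the vertex $a_3$, take
\[
q=\tfrac12(a_1+b_3)-a_3=(2,1,-8).
\]
We have $\ip{q}{\xi}=110=w_P(\xi)$, and $a_3$ is the only minimizer of $\ip{\cdot}{\xi}$ on $P$. Hence $q\in\partial(P-P)$ and (i) holds. The scalar products of $q$ with the six permutations of $\nu_1$ are
\[
-75,\quad-65,\quad-30,\quad-15,\quad70,\quad75,
\]
and $75=80t$. Its products with the permutations of $\nu_2$ are at most $37<60t$ in absolute value. This gives (ii). The other vertices $a_i,b_i$ are handled by the images of $q$ under $\mathcal G$.

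For $c_\pm$, take $q'=c_+-c_-=(4,4,4)$. The row $\zeta$ shows that $q'\in\partial(P-P)$ and that (i) holds. The products of $q'$ with the permutations of $\nu_1$ and $\nu_2$ are $16<80t$ and $56<60t$. This proves the theorem for $n=3$.

For $n\geq4$, let $K$ be the convex hull of $P\times\{0\}$ and $\pm e_4,\dots,\pm e_n$. Its polar body is the product of the polar of $P$ with a cube. The facet normals of $K$ are therefore the vectors
\[
u=\big(\nu/h_P(\nu),\pm1,\dots,\pm1\big),
\]
where $\nu$ is a facet normal of $P$. By the table, $h_P(-\nu)/h_P(\nu)$ equals $5/3$ or $8/7$. As these ratios exceed one,
\[
w_K(u)=\frac{w_P(\nu)}{h_P(\nu)}\geq\frac{15}{7}.
\]
The points chosen above, completed with zeros, still satisfy (ii). They still lie on $\partial(K-K)$ and satisfy (i), as the functionals $(\xi,0)$, $(\zeta,0)$ and their images show. For the vertices $\pm e_j$, take $2e_j\in\partial(K-K)$. Condition (i) is clear, and $|\ip{2e_j}{u}|=2<\frac{15}{16}\cdot\frac{15}{7}$ gives (ii). Lemma \ref{lem:criterion} applies again. \hfill$\square$

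\section{Concluding remarks}

In Euclidean space, a reduced body is at least as curved as a sphere of radius $\Delta(K)$ at almost all of its extreme points (Theorem \ref{thm:curvature}). It can fail to have constant width only if segments cover a part of its boundary of positive area (Theorem \ref{thm:main}). For other norms in dimension $n\geq3$, pairs of dual edges destroy this rigidity (Theorem \ref{thm:norm}), and they also produce complete and reduced bodies which do not have constant width (Theorem \ref{thm:complete}).

Two questions are left open here. We do not know whether condition (c) in Theorem \ref{thm:main} can be weakened to the density of the extreme points in the boundary. We also do not know which norms satisfy the conclusion of that theorem.

\appendix

\section{A rolling lemma}
\label{app}

The following statement is a form of Blaschke's rolling theorem; see \cite{BS} for a detailed study of that theorem. We give a proof because our curvature bound holds only almost everywhere, while the conclusion is needed for every normal, including those at singular points.

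\begin{lemma}\label{lem:rolling}
Let $K\subset\R^n$ be a convex body whose principal curvatures are at least one almost everywhere in every chart. If $u$ is a normal at $x\in\partial K$, then $K\subset B(x-u,1)$.
\end{lemma}

\emph{Proof:} \textbf{(i) Sections of a chart.} Let $f$ be a chart and $e\in\R^N$ a unit vector. By \eqref{eq:W}, almost everywhere
\[
\ip{He}{e}\geq\sqrt{1+|p|^2}\,\big(1+\ip{p}{e}^2\big)\geq\big(1+\ip{p}{e}^2\big)^{3/2}.
\]
By Fubini's theorem, for almost every $y$ the function $\varphi(t)=f(y+te)$ satisfies $\varphi''\geq(1+\varphi'^2)^{3/2}$ almost everywhere. The increment of a nondecreasing function is at least the integral of its pointwise derivative. Therefore
\begin{equation}\label{eq:turning}
\arctan\varphi'(t_2)-\arctan\varphi'(t_1)\geq\int_{t_1}^{t_2}\sqrt{1+\varphi'(t)^2}\,dt
\end{equation}
whenever $\varphi$ is differentiable at $t_1<t_2$. When convex functions converge, their one-sided derivatives converge at each point where the limit is differentiable. By approximation and dominated convergence, \eqref{eq:turning} holds for every $y$.

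\smallskip
\textbf{(ii) Planar sections of $K$.} Let $z$ be an interior point of $K$, and let $\Pi$ be a two dimensional plane containing $x$, $x-u$ and $z$. Every boundary point of $K\cap\Pi$ has a chart whose last axis is parallel to $\Pi$. By \eqref{eq:turning}, along any arc of the boundary of $K\cap\Pi$ the normal turns by at least the length of the arc.

Let $v$ be a unit vector parallel to $\Pi$, making an angle $\beta\in[0,\pi]$ with $u$. The vector $u$ is a normal of $K\cap\Pi$ at $x$. Follow the boundary of the section from $x$ to a point $x'$ with normal $v$, so that the angle $\theta(s)$ between the normal and $u$ increases within $[0,\beta]$. Here $s$ denotes arc length. The image of the measure $ds$ under $\theta$ is dominated by Lebesgue measure, so
\[
\ip{x'-x}{v}=\int\sin(\beta-\theta(s))\,ds\leq\int_0^\beta\sin(\beta-\theta)\,d\theta=1-\ip{u}{v}.
\]
Hence $\ip{z-(x-u)}{v}\leq1$ for all such $v$, which means that $z\in B(x-u,1)$. The interior points are dense in $K$, and the result follows. \hfill$\square$

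\end{document}
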